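\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RP}{\mathbb{R}P^3}

\begin{document}

\title{Hyperbolic knots and non-consecutive exceptional surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd integer $r$ we construct infinitely many hyperbolic knots in $S^3$ whose surgeries of slopes $r-1$ and $r+1$ are toroidal, but whose surgery of slope $r$ is hyperbolic. This disproves the conjecture that the integral exceptional slopes of a hyperbolic knot are consecutive.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$, and denote by $K(r)$ the manifold obtained by Dehn surgery on $K$ with slope $r\in\mathbb{Q}$. The slope is exceptional if $K(r)$ is not hyperbolic, and it is toroidal if $K(r)$ contains an incompressible torus. Toroidal slopes are exceptional. By Thurston \cite{Th}, $K$ has only finitely many exceptional slopes.

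In the familiar examples the integral exceptional slopes come in a single block. They are $-4,\dots,4$ for the figure eight knot, $0,\dots,4$ for the other hyperbolic twist knots, up to sign, and $16,\dots,20$ for the $(-2,3,7)$-pretzel knot. This suggests the following.

\textit{Question:} if an integer lies between two integral exceptional slopes of a hyperbolic knot, must it be exceptional?

A positive answer was conjectured by Teragaito, see \cite{T1} and \cite{IM}. It holds for 2-bridge knots, and more generally for alternating knots, by the classifications of Brittenham and Wu \cite{BW} and of Ichihara and Masai \cite{IMa}. For the knots with three toroidal surgeries found in \cite{T2}, the three slopes are consecutive. Ichihara and Mattman \cite{IM} gave evidence for a more precise conjecture: if $K$ has exceptional slopes, then there are boundary slopes $b_1\leq b_2$, each one toroidal or non-integral, such that all exceptional slopes lie in $[\lfloor b_1\rfloor,\lceil b_2\rceil]$ and all integers in $[b_1,b_2]$ are exceptional. This would also imply a positive answer.

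We show that both conjectures are false. We construct knots $K(p,n)$, where $p$ is any integer and $n\geq 2$, for which the slopes $4p$ and $4p+2$ are toroidal. If $p=0$, or if $n$ is large enough in terms of $p$, then the knot is hyperbolic and so is its surgery of slope $4p+1$. Together with their mirror images, these knots have a gap at any prescribed odd integer, see Theorem \ref{main}.

The construction resembles one of Armas-Sanabria and Eudave-Mu\~noz \cite{AE}. To produce satellite knots with unusual trivializing bands, they draw a knot on an enlargement of a M\"obius band, and insert pairs of opposite twists which cancel once the band move is made. Our knots are also drawn on an enlargement of a M\"obius band, this time with two holes, and they depend on a pair of opposite twists, one at each hole. The twists cancel when the knot is erased, so that the ambient manifold is always $S^3$. The M\"obius band is responsible for one toroidal surgery, and the twisted holes for the other. The cancellation takes the form of an annulus twist, as in the work of Osoinach \cite{O}.

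The diagram has just one crossing. Ni \cite{N} observed that such a knot in a product $F\times I$ has a surgery which gives a product again, and this is the surgery that lies between the two toroidal ones. In our case it is a filling of the exterior of the alternating chain of three circles, whose non-hyperbolic fillings were determined by Martelli and Petronio \cite{MP}.

\section{Main examples}
\label{examples}

Let $A\cup X\cup Y$ be the alternating closed chain of three circles, that is, the $(2,2,2)$-pretzel link. Draw it on a round 2-sphere, with the three circles placed along the equator. It bounds a pair of pants $F$, made of two polar disks joined by three bands with a full twist each. Orient the link as the boundary of $F$, and choose between the link and its mirror image so that the three linking numbers are $+1$. Then $F$ has slope $-2$ on each component.

The circle $A$ bounds a disk $\Delta$ which meets each of $X$ and $Y$ in one point. Take positively oriented coordinates near $\Delta$ in which $\Delta$ is horizontal, and $X$ and $Y$ cross it vertically upwards, at points of the negative and the positive $x$-axis respectively. Let $K'$ be the trivial knot given by the diagram on $\Delta$ shown in Figure \ref{curve}. It has a lobe around $X$, a lobe around $Y$, and one negative crossing. Near the crossing the upper strand is $(t,-t,\epsilon)$ and the lower one is $(t,t,-\epsilon)$. Orient $K'$ so that its linking numbers with $A$, $X$, $Y$ are $0$, $1$, $-1$.

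\begin{figure}[ht]
\begin{tikzpicture}
\draw[thick] (0,0) ellipse (2.7 and 1.35);
\draw[thick,domain=7:353,samples=140,smooth,variable=\t]
 plot ({1.8*sin(\t)},{0.7*sin(2*\t)});
\fill (-1,0) circle (1.6pt) node[left] {$X$};
\fill (1,0) circle (1.6pt) node[right] {$Y$};
\node at (3,0) {$A$};
\node at (0.55,0.8) {$K'$};
\node at (0,-0.95) {$\Delta$};
\end{tikzpicture}
\caption{The knot $K'$, seen from above.}
\label{curve}
\end{figure}

The rotation by $\pi$ about the line through the center of $\Delta$ and the center of the clasp of $X$ and $Y$ is a symmetry of the chain. We take $K'$ invariant under it. So this rotation preserves $A$ and $K'$, and interchanges $X$ and $Y$.

Denote by $M(\gamma,\alpha,\beta,s)$ the result of surgery on $A,X,Y,K'$ with these coefficients, where the symbol $*$ means that a component is drilled out and not filled. Put $N(\gamma,\alpha,\beta)=M(\gamma,\alpha,\beta,\infty)$. Let $p$ and $n$ be integers, $n\geq 2$, and from now on let
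\[
m=(3p+1)n+2p+1,\qquad \alpha=-2+\frac{3p+1}{m},\qquad \beta=-2-\frac1n .
\]
Note that $|m|\geq 3$, and that $m$ is relatively prime to $3p+1$. It is convenient to write $\alpha=-2+1/u$ and $\beta=-2+1/v$, so that
\begin{equation}\label{sum}
v=-n,\qquad u+v=\frac{2p+1}{3p+1}.
\end{equation}

\begin{proposition}\label{sphere}
The manifold $N(-2,\alpha,\beta)$ is the 3-sphere.
\end{proposition}

\begin{proof}
In $N(-2,*,*)$, a meridian disk of the attached solid torus caps $F$ off to an annulus. This annulus joins the two boundary tori and has slope $-2$ on both. A twist along it restricts to Dehn twists of opposite senses on the two tori, so it changes $(u,v)$ into $(u-1,v+1)$. After $n$ twists the slope on $Y$ is $\infty$, and by (\ref{sum}) the slope on $X$ is
\[
-2+\frac{3p+1}{2p+1}=-\frac{p+1}{2p+1}.
\]
We are left with a surgery on the Hopf link $A\cup X$. This is a union of two solid tori, and its first homology has order $|2(p+1)-(2p+1)|=1$.
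\end{proof}

Let $K=K(p,n)$ be the image of $K'$ in $N(-2,\alpha,\beta)=S^3$.

\begin{lemma}\label{slopes}
For any integer $s$, $M(-2,\alpha,\beta,s)=K(s+4p+2)$.
\end{lemma}

\begin{proof}
Let $\mu_A,\mu_X,\mu_Y,\mu$ be the meridians of $A,X,Y,K'$, and let $\lambda$ be the preferred longitude of $K'$. In the rational homology of the exterior of $K$ we have $\lambda=\mu_X-\mu_Y$ and
\[
-2\mu_A+\mu_X+\mu_Y=0,\quad
\mu_A+\alpha\mu_X+\mu_Y+\mu=0,\quad
\mu_A+\mu_X+\beta\mu_Y-\mu=0 .
\]
Eliminating $\mu_A$ gives $\mu_X=u(\frac32\lambda-\mu)$ and $\mu_Y=-v(\frac32\lambda-\mu)$. Hence $\lambda=(u+v)(\frac32\lambda-\mu)$, and (\ref{sum}) gives $\lambda=(4p+2)\mu$. So the curve $s\mu+\lambda$ is homologous to $(s+4p+2)\mu$.
\end{proof}

The diagram of $K'$ on $\Delta$ has two checkerboard surfaces. One is a disk $D$, formed by the two lobes and a half twisted band. It is disjoint from $A$ and meets each of $X$ and $Y$ once. The other one, $G$, is formed by the outer region and a half twisted band. It is a M\"obius band with a hole, is disjoint from $X\cup Y$, and has boundary $A\cup K'$.

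\begin{lemma}\label{mobius}
The surface $G$ has slope $0$ on $A$ and slope $-2$ on $K'$.
\end{lemma}

\begin{proof}
Near $A$ the surface $G$ coincides with $\Delta$. The blackboard framing of $K'$ is its writhe, $-1$. As there is one crossing, the framings given by the two checkerboard surfaces differ from it by $+1$ and $-1$. The disk $D$ gives $0$, so $G$ gives $-2$.
\end{proof}

Let $e$ be the segment of the $x$-axis joining $X$ and $Y$. It lies in both $\Delta$ and $D$. Let $U_\Delta$ be the knot obtained from $X\cup Y$ by a band move along a band with core $e$ which is normal to $\Delta$. Define $U_D$ in the same way, with a band normal to $D$. Note that $U_\Delta$ is disjoint from $\Delta$ and $U_D$ is disjoint from $D$.

A diagram of $U_\Delta$ is obtained from that of the chain by erasing $A$ and replacing its two clasps by a single crossing, in which the strands that passed over $A$ are joined to form the overpass. This is a reduced alternating diagram with three crossings, so $U_\Delta$ is a trefoil.

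To describe $U_D$, let $B$ be a 3-ball which contains $D$ and misses $A$, obtained by thickening a disk slightly smaller than $\Delta$. The link $X\cup Y$ meets $B$ in the trivial 2-braid. Denote by $\sigma$ the positive half twist of these two strings. At the point $(t,0,0)$ the vector $(0,-\epsilon,-t)$ is normal to the twisted band of $D$. So along $e$ the normal to $D$ turns from upwards to downwards, passing through the negative $y$-direction. Seen from that direction, the edge of the band that joins the top of $X$ with the bottom of $Y$ passes in front of the other edge. Therefore $U_D$ is obtained from $X\cup Y$ by inserting $\sigma^{-1}$ in $B$.

Let $E$ be the exterior of $U_D$ in the manifold $\RP$ obtained by $(-2)$-surgery on $A$.

\begin{lemma}\label{zero}
Each of the manifolds $N(0,\alpha,\beta)$ and $M(-2,\alpha,\beta,0)$ contains a Seifert fibered space over the disk with two exceptional fibers, of multiplicities $|m|$ and $n$. The complement of this space is the exterior of the trefoil $U_\Delta$ in the first case, and it is $E$ in the second.
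\end{lemma}

\begin{proof}
In $N(0,*,*)$ the twice punctured disk $\Delta$ caps off to an annulus $\widehat\Delta$, bounded by a meridian of $X$ and a meridian of $Y$. A regular neighborhood of the union of $\widehat\Delta$ and the two boundary tori is the product of a pair of pants and a circle, in which $\widehat\Delta$ is vertical. The fibers are meridians, so filling along $\alpha$ and $\beta$ adds exceptional fibers whose multiplicities are the denominators $|m|$ and $n$.

The complement of this neighborhood is obtained as follows. Remove from $S^3$ a thickening of $\Delta$, take the exterior of the two remaining arcs of $X\cup Y$, and attach a 2-handle along a curve parallel to $A$. Up to a collar, attaching this 2-handle is the same as gluing in the exterior of the trivial 2-string tangle whose strings are separated by $\Delta$. The result is the exterior of $U_\Delta$.

The second case is the same argument with $K'$ and $D$ in place of $A$ and $\Delta$. It is not affected by the surgery on $A$, which is disjoint from $D$.
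\end{proof}

\begin{lemma}\label{exterior}
The manifold $E$ is irreducible and has incompressible boundary.
\end{lemma}

\begin{proof}
Cut the exterior of $A$ along $\Delta$. Then $X\cup Y$ becomes a 2-string link $\tau$, in which the signs of the crossings between different strings add up to $2$, since $X$ and $Y$ have linking number $1$. The knot $U_D$ is the closure of $\tau\sigma^{-1}$ with axis $A$. In the double cover $S^3\to\RP$ the slope $-2$ on the axis lifts to the slope $-1$, and this surgery adds a positive full twist. So the preimage of $U_D$ is the closure of $(\tau\sigma^{-1})^2\sigma^2$. This is a link of two components with linking number $(2-1+2-1+2)/2=2$.

It follows that $U_D$ is not contained in a 3-ball. As $\RP$ is irreducible, so is $E$. If $\partial E$ were compressible, $E$ would then be a solid torus. But $U_D$ has linking number $2$ with $A$, so $H_1(E)=\mathbb{Z}\oplus\mathbb{Z}/2$.
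\end{proof}

The next result is the form in which we need the product surgery of \cite{N}.

\begin{proposition}\label{middle}
There is a homeomorphism $M(-2,*,*,-1)\to N(2,*,*)$ which adds $2$ to the slopes on $X$ and on $Y$. In particular,
\[
K(4p+1)=N\Big(2,\ \frac{3p+1}{m},\ -\frac1n\Big).
\]
\end{proposition}

\begin{proof}
Parametrize the curves on the four-punctured sphere $\partial B$, and the rational tangles in $B$, by slopes, so that the equator has slope $0$ and the braid $\sigma^j$ has slope $1/j$. The ball $B$ is a regular neighborhood of $e$, and so it can also be seen as a thickening of $D$. Then $K'$ is isotopic in $B-(X\cup Y)$ to a curve on $\partial B$. This curve has slope $-1$, because $D$ separates the strings of $U_D\cap B=\sigma^{-1}$.

The surgeries of slopes $\pm1$ on $K'$ change the tangle in $B$ by the two Dehn twists along this curve. These send the vector $(1,0)$ to $(1,0)\pm2(1,-1)$, that is, they send the slope $1/0$ to $-3/2$ and $-1/2$. So one of the two surgeries inserts $\sigma^{-2}$ in $B$, and lowers the linking number of $X$ and $Y$ by one. Since $K'$ has linking numbers $1$ and $-1$ with $X$ and $Y$, this is the surgery of slope $-1$. It adds $1$ to the slopes on $X$ and $Y$, and it does not change the slope on $A$.

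Now make one positive Rolfsen twist along $A$. This cancels $\sigma^{-2}$, so we recover the chain. It adds $1$ again to the slopes on $X$ and $Y$, and the coefficient of $A$ becomes $1/(1-\frac12)=2$. The last assertion follows from Lemma \ref{slopes}.
\end{proof}

\section{Dehn surgery}
\label{surgery}

We keep the notation $K=K(p,n)$. We need the following facts about a knot $k$ in a solid torus $V$, not contained in a 3-ball.

\begin{enumerate}
\item[(a)] Suppose that $k$ is parallel to a curve $c$ on $\partial V$ which goes $w\geq2$ times longitudinally and $q$ times meridionally. An integral surgery on $k$ gives a solid torus if and only if the slope is $wq\pm1$. The cabling slope $wq$ gives the connected sum of a lens space of order $w$ and a solid torus with meridian $c$ \cite[Section 7]{Go}.
\item[(b)] Suppose that $\partial V$ is compressible after a non-trivial surgery on $k$. Then either the surgered manifold is a solid torus and $k$ is a 0 or 1-bridge braid, or $k$ is cabled and the surgered manifold has a lens space summand \cite{Ga1}, \cite{S}.
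\item[(c)] A 0 or 1-bridge braid of winding number $w\geq 2$ is the closure of a braid $(\sigma_b\cdots\sigma_1)(\sigma_{w-1}\cdots\sigma_1)^t$, where $0\leq b\leq w-2$ and $t\in\mathbb{Z}$ \cite{Ga2}.
\end{enumerate}

\begin{lemma}\label{right}
The manifold $K(4p+2)$ is irreducible and contains an incompressible torus.
\end{lemma}

\begin{proof}
By Lemmas \ref{slopes}, \ref{zero} and \ref{exterior}, it is the union along a torus of two irreducible manifolds with incompressible boundary.
\end{proof}

\begin{lemma}\label{left}
The manifold $K(4p)$ contains an incompressible torus.
\end{lemma}

\begin{proof}
Let $W=M(*,\alpha,\beta,-2)$, and denote by $W(\gamma)$ its filling of slope $\gamma$. By Lemma \ref{slopes}, $K(4p)=W(-2)$.

We first determine $W(0)$, which is obtained from $N(0,\alpha,\beta)$ by surgery on $K'$. The knot $K'$ has a diagram with one crossing on the vertical annulus $\widehat\Delta$ of Lemma \ref{zero}, and its two lobes surround the two ends of the annulus. This is the diagram of a closed 2-braid. So $K'$ lies in a fibered neighborhood $V_0$ of a regular fiber, and it is parallel to a curve $c$ on $\partial V_0$ which goes twice longitudinally and meets a fiber once. The surface $G$ caps off to the M\"obius band bounded by this 2-braid, so by Lemma \ref{mobius} the slope $-2$ is the cabling slope. By (a), the surgery splits off a summand $\RP$ and replaces $V_0$ by a solid torus with meridian $c$. As $c$ meets a fiber once, the fibration extends over the new solid torus with no new exceptional fiber. Hence $W(0)=\RP\#Z_0$, where $Z_0$ is the union of a trefoil exterior and a Seifert fibered space over the disk with two exceptional fibers. In particular, $Z_0$ is irreducible and contains an incompressible torus.

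In $W$, the surface $G$ caps off along $K'$ to a properly embedded M\"obius band of slope $0$. Let $C$ be a regular neighborhood of the union of this band and $\partial W$. It is Seifert fibered over the annulus with one exceptional fiber, of multiplicity $2$, and its fibers have slope $0$ on $\partial W$. Write $W=C\cup_T Q$, where $T$ is a torus. The slopes $-2$ and $0$ are at distance $2$, so $C(-2)$ fibers over the disk with two exceptional fibers, and $T$ is incompressible in $C(-2)$. If $T$ is also incompressible in $Q$, we are done.

Otherwise $Q$ is the connected sum of a solid torus and a closed manifold $Z$, and then $Z$ is a connected summand of $W(-2)$. Now $C(0)$ is the connected sum of a solid torus and $\RP$, so $W(0)=\RP\#L\#Z$, where $L$ is a union of two solid tori. By the uniqueness of the prime decomposition, $Z_0$ is a summand of $Z$. So $W(-2)$ contains an incompressible torus in this case too.
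\end{proof}

Martelli and Petronio \cite[Theorems 1.1--1.3]{MP} proved that $N(\gamma,*,*)$ is hyperbolic exactly when $\gamma\notin\{\infty,-3,-2,-1,0\}$. Our choice of mirror image agrees with theirs, since the annulus in Proposition \ref{sphere} shows that $N(-2,*,*)$ is not hyperbolic. They also proved that a closed filling which avoids these five slopes is hyperbolic, unless two of its slopes form one of the pairs $(1,1)$, $(-\frac32,-\frac52)$, $(-4,-\frac12)$, or its slopes form one of a finite list of triples. The triples in that list which contain the slope $2$ consist of integers.

We also use Thurston's hyperbolic Dehn surgery theorem \cite{Th}, \cite[Chapter E]{BP}, in the following form. Take a cusped hyperbolic manifold of finite volume with holonomy $\rho$, and a sequence of fillings whose slopes on each cusp eventually leave every finite set. Then the fillings are eventually hyperbolic, and their volumes are smaller than that of the cusped manifold and converge to it. Their holonomies give representations $\rho_n$ which converge to $\rho$, and the convergence is geometric. In particular, every accumulation point of a sequence $h_n\in\operatorname{im}\rho_n$ belongs to $\operatorname{im}\rho$.

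\begin{lemma}\label{gap}
The manifold $K(4p+1)$ is hyperbolic if $p=0$, and also if $p$ is fixed and $n$ is large enough. For fixed $p$, infinitely many different manifolds occur.
\end{lemma}

\begin{proof}
Apply Proposition \ref{middle}. If $p=0$ we get $N(2,\frac1{n+1},-\frac1n)$, which is none of the exceptions above. For any $p$ we get a sequence of fillings of the hyperbolic manifold $N(2,*,*)$, to which Thurston's theorem applies. Their volumes take infinitely many values.
\end{proof}

\begin{lemma}\label{braid}
Suppose that $K(4p+1)$ is hyperbolic but $K$ is not. Then $K$ is a 0 or 1-bridge braid of winding number $w\geq3$ in a knotted solid torus $V$, and the surgery of slope $4p+1$ turns $V$ into a solid torus.
\end{lemma}

\begin{proof}
Trivial knots and torus knots have no hyperbolic surgeries, so $K$ is a satellite knot. Let $V$ be a companion solid torus. The torus $\partial V$ compresses in $K(4p+1)$, and it must do so on the side of $V$. As $K(4p+1)$ has no lens space summand, (b) shows that $V$ becomes a solid torus and that $K$ is a 0 or 1-bridge braid. It is not a core of $V$, so $w\geq2$.

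If $w=2$, then $K$ is a cable knot with cabling slope $2q$, where $q$ is odd. By (a), $4p+1=2q\pm1$, which forces $2q=4p+2$. Then $K(4p+2)$ has $\RP$ as a summand, contrary to Lemma \ref{right}.
\end{proof}

\begin{lemma}\label{hyperbolic}
The knot $K(p,n)$ is hyperbolic if $p=0$, and also if $p$ is fixed and $n$ is large enough.
\end{lemma}

\begin{proof}
By Lemma \ref{gap}, it is enough to exclude the situation of Lemma \ref{braid}.

Suppose first that $p=0$. Re-embed $V$ as an unknotted solid torus, preserving its preferred longitude, and let $K_0$ be the image of $K$. Then $K_0(1)$ is a homology sphere which is a union of two solid tori, so it is $S^3$. Only the trivial knot has a non-trivial surgery giving $S^3$ \cite{GL}, so $K_0$ is trivial. The braid in (c) is positive of length $\ell=t(w-1)+b$ if $t\geq0$, and after cancellation it is negative of length $\ell=|t|(w-1)-b$ if $t<0$. The genus of its closure is then $(\ell-w+1)/2$. Hence $\ell=w-1$, that is, $b=0$ and $t=\pm1$. By (a) we get $1=\pm w\pm1$, which is impossible for $w\geq3$.

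Now fix any $p$. Let $P=M(-2,*,*,-1)$, which is hyperbolic by Proposition \ref{middle}, and let $\rho$ be its holonomy. Let $g\in\pi_1(P)$ be the class of the core of the solid torus attached along $K'$. This core is isotopic to the meridian $\mu$. The group $H_1(P)$ is generated by $\mu_A,\mu_X,\mu_Y,\mu$, with the relations
\[
-2\mu_A+\mu_X+\mu_Y=0,\qquad -\mu+\mu_X-\mu_Y=0 .
\]
So it is free abelian on $\mu_A$ and $\mu_X$, and $\mu=2(\mu_X-\mu_A)$. It follows that $g$ is non-trivial, and that it is not a $w$-th power for any $w\geq3$.

The rotation described in Section \ref{examples} induces a homeomorphism of $P$ which preserves this core and interchanges the two cusps. If $g$ were peripheral, it would be conjugate into the groups of both cusps, which cannot happen in a hyperbolic manifold. So $\rho(g)$ is loxodromic.

Suppose that $K(p,n)$ is as in Lemma \ref{braid} for infinitely many $n$, with winding numbers $w_n\geq3$. The first homology of the surgered $V$ is infinite cyclic, and it is generated by $\mu$ and a longitude $l$ of $V$ with the relation $(4p+1)\mu+w_nl=0$. So $\mu$ is $w_n$ times a generator. As the surgered $V$ is a solid torus, the image of $g$ in the fundamental group of $K(p,n)(4p+1)$ is a $w_n$-th power. These manifolds are fillings of $P$, and in the notation of Thurston's theorem we have $\rho_n(g)=h_n^{w_n}$ for some $h_n\in\operatorname{im}\rho_n$.

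The elements $h_n^j$, $1\leq j\leq w_n$, have the same axis as $\rho_n(g)$, and their translation lengths are $j/w_n$ times that of $\rho_n(g)$. As $\rho_n(g)$ converges to the loxodromic element $\rho(g)$, all of them lie in a fixed compact set. If the $w_n$ were unbounded, their limits would give uncountably many translation lengths in the countable group $\operatorname{im}\rho$. So, on a subsequence, $w_n$ is a constant $w\geq3$ and $h_n$ converges to some $h\in\operatorname{im}\rho$. Then $h^w=\rho(g)$, and as $\rho$ is faithful, $g$ is a $w$-th power. This is a contradiction.
\end{proof}

Every odd integer is of the form $\pm(4p+1)$, and taking the mirror image of a knot changes the signs of its slopes. Therefore Lemmas \ref{right}, \ref{left}, \ref{gap} and \ref{hyperbolic} prove the following.

\begin{theorem}\label{main}
For every odd integer $r$ there are infinitely many hyperbolic knots $K$ in $S^3$ such that $K(r-1)$ and $K(r+1)$ are toroidal and $K(r)$ is hyperbolic. For $r=1$ this holds for every knot $K(0,n)$, $n\geq2$.
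\end{theorem}

\section{Concluding remarks}

The simplest of the examples is $K(0,2)$, the image of $K'$ after surgery on $A,X,Y$ with coefficients $-2,-\frac53,-\frac52$. Its surgeries of slopes $0$ and $2$ are toroidal, and its surgery of slope $1$ is the hyperbolic homology sphere $N(2,\frac13,-\frac12)$. We have not determined whether the knots $K(p,n)$ have other exceptional slopes.

Let $A^*$, $X^*$, $Y^*$ be the cores of the three solid tori in $N(-2,\alpha,\beta)=S^3$. The knot $A^*$ is non-trivial, for by Lemma \ref{zero} it has a half-integral toroidal surgery, like the knots of \cite{E}. The preferred longitude of $A$ is a 2-cable of $A^*$, and so it bounds a M\"obius band. The union of this band with the twice punctured disk $\Delta$ is the surface mentioned in the introduction, and its union with $G$ is a once punctured Klein bottle bounded by $K(p,n)$. In particular, $K(p,n)$ is obtained from a satellite knot by one band move, along a band that meets the satellite torus in two arcs, as the bands of \cite{AE} do.

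What makes the two tori appear at the same time is that the punctured disk $\Delta$ is a pair of pants with a non-integral slope on each component of the hyperbolic link $A^*\cup X^*\cup Y^*$, the denominators being $2$, $|m|$ and $n$. For planar surfaces in link exteriors see Eudave-Mu\~noz and Ozawa \cite{EO}, and for their relation with the knots of \cite{E} see Valdez-S\'anchez \cite{V}.

Our examples leave two questions. Does Theorem \ref{main} hold for even $r$? Can two consecutive integers, neither of them exceptional, lie between two exceptional slopes of a hyperbolic knot?

\end{document}
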